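# Orderability of large surgeries on fibered knots

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $K\subset S^3$ be a hyperbolic fibered knot of genus $g$ with fractional Dehn twist coefficient $1/d>0$. We show that if $d<2g-1$, then every surgery of slope greater than $2g-1$ has left-orderable fundamental group. If $d>2g-1$, the same holds for every slope less than $2g-1$. Moreover, a slope $r>2d$ can fail to be orderable only if it approximately divides the weighted period of every singular orbit of the monodromy. These results follow from a homological criterion for orderability that applies to any closed 3-manifold with a pseudo-Anosov flow.

## 1. Introduction

Call a closed 3-manifold *orderable* if its fundamental group is nontrivial and has a total order invariant under left multiplication. This paper concerns the following conjecture, whose orderability part is due to Boyer, Gordon and Watson [BGW].

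**Conjecture 1.1.** *An irreducible rational homology 3-sphere is orderable if and only if it is not an L-space, and if and only if it has a co-orientable taut foliation.*

For a nontrivial knot $K\subset S^3$ of genus $g$, the Floer-theoretic side is understood [OS]. Up to mirroring, either no surgery $S^3_r(K)$ with $r\in\mathbb Q$ is an L-space, or the L-spaces are exactly those with $r\ge 2g-1$. For irreducible surgeries, the conjecture therefore predicts that every slope below $2g-1$ is orderable. It predicts the same for the large slopes unless $K$ is an L-space knot.

Culler and Dunfield [CuD] ordered intervals of fillings using representations into $\widetilde{\mathrm{PSL}}_2\mathbb R$, under hypotheses on the Alexander polynomial or the trace field. For hyperbolic fibered knots, Roberts [Rob] built taut foliations on all surgeries when the fractional Dehn twist coefficient $c$ vanishes, and on those with $r<1$ when $c>0$. The universal circle turns these into orders when their Euler class vanishes [BH, Hu]. Zung [Zun] and Zhao [Zha] ordered large intervals when the invariant foliations of the monodromy are co-orientable.

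We treat the case $c>0$ with no further hypothesis on the monodromy, with an emphasis on the slopes beyond Roberts' range. Here $c=1/d$ for a positive integer $d$, which is the *degeneracy slope* of $K$ (see Section 5).

**Theorem 1.2.** *Let $K\subset S^3$ be a hyperbolic fibered knot of genus $g$ with degeneracy slope $d>0$.*

1. *If $d<2g-1$, then $S^3_r(K)$ is orderable for every rational $r>2g-1$.*
2. *If $d>2g-1$, then $S^3_r(K)$ is orderable for every rational $r<2g-1$.*

Thus, unless $d=2g-1$, one whole side of the Floer-theoretic threshold is orderable. We know of no earlier result that orders the large positive surgeries on a general class of knots with $c>0$.

Our second result constrains the remaining slopes. Suppose the interior singular orbits of the monodromy have periods $\ell_1,\dots,\ell_s$ and have $n_1,\dots,n_s$ prongs. We call $w_i=(n_i-2)\ell_i$ the *weight* of the $i$th orbit.

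**Theorem 1.3.** *With $K$ as above, suppose $r\ne0$ and $S^3_r(K)$ is not orderable. Then:*

1. *We have $r\ge d/2$.*
2. *If $r>d$, then some integer multiple of $r$ lies in $[\,2g-1-d,\ 2g-1\,]$.*
3. *If $r>2d$, then $\sum_i \operatorname{dist}(w_i,\,r\mathbb Z)\le d$.*

**Corollary 1.4.** *If the singular orbits of weight at most $d$ have total weight greater than $d$, then every nonzero slope outside $[d/2,\,2d]$ is orderable, whatever the genus.*

### 1.1. The criterion

Let $Y$ be a closed oriented 3-manifold with a pseudo-Anosov flow. Let $\gamma_1,\dots,\gamma_s$ be the singular orbits, where $\gamma_i$ has $n_i\ge3$ prongs, and put $Y^\circ=Y\setminus\bigcup\gamma_i$. On the boundary of a tubular neighborhood of $\gamma_i$, let $m_i$ be a meridian, and let $\delta_i$ be one of the curves cut out by the local stable leaf of $\gamma_i$.

**Theorem 1.5.** *Suppose there is a class $\omega\in H^1(Y^\circ;\mathbb Z)$ such that:*

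- (a) *$\omega \bmod 2$ is the obstruction to co-orienting the stable foliation;*
- (b) *$|\omega(m_i)|<n_i$ for each $i$;*
- (c) *for each $i$, either $\omega(\delta_i)\neq0$, or $\tfrac12\big(n_i-\omega(m_i)\big)$ is coprime to $n_i$.*

*Then $Y$ is orderable.*

The values $\omega(m_i)=\pm(n_i-2)$ always satisfy (b) and (c), and this gives the following.

**Corollary 1.6.** *Suppose $H_1(Y;\mathbb Z)$ has odd order. If $\sum\pm(n_i-2)[\gamma_i]=0$ for some choice of signs, then $Y$ is orderable. In particular, this holds if the order is a prime $p$ and at least $p-1$ of the classes $(n_i-2)[\gamma_i]$ are nonzero.*

The closest earlier work is the *flipping* of Calegari and Dunfield [CaD] and its generalization, the *recalibration* of Boyer, Gordon and Hu [BGH]. They obtain new actions on the circle by changing the cyclic order of the branches at the singular points of the stable leaf space. The idea of altering the picture at those points is theirs. When the coprimality condition in (c) holds at every orbit, our action should be viewed as a lift of one of theirs.

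We work directly with linear orders, so no Euler class has to be computed. We also allow several branches to occupy the same position. On a circle this would be fatal. On the line, the singular orbit acts by a nontrivial translation, and such ties can be broken invariantly. This is what gives whole intervals of slopes with no arithmetic restrictions.

### 1.2. Applicability

A hyperbolic fibered knot with $c=1/2$ has $g\ge2$, so Theorem 1.2(1) applies to it; see [KR] for such knots. By Theorem 1.3(2), its integer surgeries $p\ge3$ are orderable unless $p$ divides $2g-1$, $2g-2$ or $2g-3$. If its monodromy has three fixed 3-pronged singularities, then all its nonzero slopes outside $[1,4]$ are orderable.

Theorem 1.2(2) is sharp for every L-space knot to which it applies. For example, the L-space knot with exterior $o9_{19364}$ has $g=14$ and $d=48$. Its slopes in $(24,27)$ are left open in [Zha], and we order all $r<27$.

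These results fall well short of Conjecture 1.1, even for fibered knots. When $d\ge2g-1$ we say nothing about slopes $r\geq 2g-1$, a range where L-spaces do occur. Some of the slopes permitted by Theorem 1.3 remain undecided. We construct no foliations.

### 1.3. Outline of the rest of the paper

Section 2 reviews orbit spaces and organizes the stable leaves into a tree. Section 3 attaches an ordered set to each point of this tree. Section 4 assembles these sets into a single order and proves Theorem 1.5. Section 5 treats knots, and Section 6 lists some open questions.

## 2. Background

### 2.1. Orbit spaces

Pseudo-Anosov flows are meant in the topological sense, and Anosov flows are included. Write $G=\pi_1(Y)$. We use the following standard facts; see [FM].

The orbit space $\mathcal O$ of the lifted flow on $\widetilde Y$ is a plane, and $\widetilde Y\cong\mathcal O\times\mathbb R$. The group $G$ acts on $\mathcal O$, preserving the orientation and the stable and unstable singular foliations. The singular points form a closed discrete set, whose complement we denote by $\mathcal O^\circ$.

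*Leaf* will mean stable leaf in $\mathcal O$. A regular leaf is a properly embedded line. A singular leaf is a union of $n\geq3$ proper rays from its one singular point. An unstable leaf meets a stable leaf at most once. The stabilizer of a singular leaf is infinite cyclic, generated by the corresponding closed orbit. All but countably many leaves have trivial stabilizer.

A *side* of a leaf is a component of its complement. Each side is bounded by a line in the leaf, its *face*. A *segment* is a compact arc in $\mathcal O^\circ$ contained in an unstable leaf. Two segments that leave a leaf into the same side meet the same leaves for a short time.

We will also use the following *strip property*. Suppose that $\sigma$ and $\sigma'$ are segments, and that $\sigma(t)$ and $\sigma'(t)$ lie on a common leaf for all $t$ in an open interval. Then the leaf arcs joining $\sigma(t)$ to $\sigma'(t)$ miss the singular points, and so sweep out a strip in $\mathcal O^\circ$. Indeed, both segments cross each of these leaves between the same two sides, and two sides of a singular leaf share at most one prong.

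### 2.2. The tree of leaves

Say that two sides, possibly of different leaves, are *equivalent* if segments leaving into them meet the same leaves at all small positive times. We call these the *nearby leaves* of the equivalence class. A class containing more than one side is a *cataclysm*.

The nearby leaves of a cataclysm are co-oriented by the segments, and hence oriented. The sides in the cataclysm are totally ordered by the positions of their segments along the nearby leaves. These orders are $G$-invariant; compare [CaD, §3].

Let $T$ be the set of all leaves and all cataclysms. The *directions* at a leaf are its sides. A cataclysm has one direction toward its nearby leaves, called its *stem*. It has one further direction for each side it contains, leading to the leaf of that side.

A segment determines a linearly ordered subset of $T$. This consists of the leaves that the segment meets, with each cataclysm it runs through inserted next to the corresponding leaf. Closed subintervals of such subsets are called *straight arcs*. A straight arc passes through a singular leaf between two adjacent sides. It passes through a cataclysm between the stem and one other direction. A *chain* is a finite concatenation of straight arcs. It is *reduced* if the two directions used at each junction are different.

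The next lemma is the usual order tree structure of the leaf space [GO, RSS], with a point added at each cataclysm.

**Lemma 2.1.** *Any two points $v,v'\in T$ are joined by a reduced chain, unique up to subdivision, whose set of points we write as $[v,v']$. For any $v_1,v_2,v_3\in T$, some point lies in all three sets $[v_i,v_j]$ with $i\ne j$.*

*Proof.* Any two points of $\mathcal O$ are joined by a path made of stable arcs and segments, so any two points of $T$ are joined by a chain.

Two straight arcs leaving a point in the same direction agree initially, and they have a last common point. To see this, note that the leaves they share form an interval. If the arcs have different limit leaves at the end of this interval, then they part at a cataclysm. Backtracking can therefore be cancelled, and induction on the number of straight pieces produces a reduced chain.

Along a reduced chain, the sides through which successive leaves are exited are nested. Hence a reduced chain never returns to a point it has left. Uniqueness and the last assertion now follow by cancelling backtracking, as in any tree. ∎

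## 3. Marks

Fix $\omega$ as in Theorem 1.5. It classifies a principal $\mathbb Z$-bundle over $Y^\circ$. The pullback of this bundle to $\mathcal O^\circ\times\mathbb R$ descends to a $G$-equivariant principal $\mathbb Z$-bundle $\Omega$ over $\mathcal O^\circ$. Each fiber is ordered like $\mathbb Z$, and both $G$ and parallel transport preserve these orders.

By (a), we may identify $\Omega/2\mathbb Z$ equivariantly with the bundle of co-orientations of the stable foliation. So each element of $\Omega$ *points* across the local leaf, and consecutive elements point in opposite ways.

For each direction $e$ at a point $v\in T$, we define an ordered set $\Omega_e\cong\mathbb Z$ as follows.

- If $e$ is a side of a leaf, then $\Omega_e$ is the set of sections of $\Omega$ over a thin neighborhood in $e$ of the face of $e$. This neighborhood is simply connected and contains no singular points.
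- If $v$ is a cataclysm, then transport along its nearby leaves identifies the sets attached to its sides, by the strip property. Each direction at $v$ receives a copy of this common set.

Let $Z_e\subset\Omega_e$ consist of the elements that point in the direction $e$. This is every second element of $\Omega_e$. We call the elements of $Z_e$ *marks*, and we put
$$X_v=\bigsqcup_{e\text{ at }v}Z_e .$$

Suppose a straight arc joins $v$ to $v'$, and uses the direction $e$ at $v$ and $e'$ at $v'$. Parallel transport gives an order-preserving bijection $\Omega_e\to\Omega_{e'}$ that carries $\Omega_e\setminus Z_e$ onto $Z_{e'}$. By the strip property, this bijection does not depend on the segment representing the arc.

Similarly, suppose a straight arc passes through $v$ using the directions $e$ and $e'$. Transport then identifies $Z_e\sqcup Z_{e'}$ with $\Omega_e$. We call the resulting order on $Z_e\sqcup Z_{e'}$ *natural*.

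**Lemma 3.1.** *There is a $G$-invariant family of total orders on the sets $X_v$ such that:*

1. *whenever a straight arc passes through $v$ using $e$ and $e'$, the induced order on $Z_e\sqcup Z_{e'}$ is the natural one;*
2. *each $Z_e$ is unbounded above and below in $X_v$.*

*Proof.* At a regular leaf, use the natural order. At a cataclysm, order the marks by their positions in the common set $\Omega_e$. The only ties are between marks for different non-stem directions. Break these ties using the order on the cataclysm.

It remains to treat one singular leaf $v$ in each $G$-orbit, invariantly under its stabilizer. Let $\gamma$ be the corresponding closed orbit, with $n$ prongs, meridian $m$ and curve $\delta$. Let $P\cong\mathbb Z^2$ be the fundamental group of a punctured tubular neighborhood of $\gamma$.

The stable prongs cut the universal cover of this punctured neighborhood into sectors, which we index consecutively by $j\in\mathbb Z$. The bundle $\Omega$ is trivial over this cover. A section that points into one sector points out of the next. So we may number the sections consecutively by $z\in\mathbb Z$ in such a way that the marks of sector $j$ are those with $z\equiv j \pmod 2$.

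An element $h\in P$ acts on the set of marks $(j,z)$ by
$$h\cdot(j,z)=\big(j+a(h),\ z+\omega(h)\big),$$
where $a(h)$ is the signed number of prongs crossed by $h$. After orienting $m$ suitably, we have $a(m)=n$ and $a(\delta)=0$. The set $X_v$ is the quotient of this set of marks by $\langle m\rangle$, and the stabilizer of $v$ is $P/\langle m\rangle\cong\mathbb Z$.

Define
$$u(j,z)=z-\frac{\omega(m)}{n}\,j .$$
This function is $m$-invariant, so it descends to $X_v$. The stabilizer of $v$ changes $u$ by translations, and $\delta$ translates it by $\omega(\delta)$.

For marks in adjacent sectors, we have
$$u(j+1,z')-u(j,z)=(z'-z)-\frac{\omega(m)}{n}.$$
Here $z'-z$ is odd, and $|\omega(m)/n|<1$ by (b). So this difference has the same sign as $z'-z$. Thus any total order on $X_v$ that refines the comparison of $u$-values satisfies (1). It satisfies (2) because $u$ is unbounded in both directions on each sector.

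Finally, we break ties invariantly, using (c).

Suppose first that $\omega(\delta)\ne0$. Then the stabilizer acts freely on the set of values of $u$. Order one level set of $u$ in each orbit arbitrarily, and extend equivariantly.

Suppose instead that $k=(n-\omega(m))/2$ is coprime to $n$. If $u(j,z)=u(j',z')$, then
$$\frac{(j'-j)\,\omega(m)}{n}=z'-z\equiv j'-j \pmod 2 .$$
Hence $(j'-j)k/n$ is an integer, so $n$ divides $j'-j$. The two marks then differ by a power of $m$. In this case there are no ties to break. ∎

## 4. Proof of the criterion

For each regular leaf $v$, enlarge the ordered set $X_v\cong\mathbb Z$ by inserting one new element, called a *gap*, between each pair of consecutive marks. Let $X$ be the set of all gaps over all regular leaves. We will order $X$.

### 4.1. Viewing a gap from other points

Let $e$ be a direction at $v\in T$, and let $y\in X_v\setminus Z_e$. By Lemma 3.1(2), the element $y$ lies between two consecutive marks $z$ and $z+2$ of $Z_e$. Define
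$$\kappa_e(y)=z+1\in\Omega_e\setminus Z_e.$$
Directly from the definition,
$$z'<y \text{ in } X_v\quad\Longleftrightarrow\quad z'<\kappa_e(y)\text{ in }\Omega_e,\qquad\text{for all } z'\in Z_e. \tag{4.1}$$

For a gap $o$ over $v$ and any point $b\in T$, we now define the *position* $p_b(o)\in X_b$. Put $p_v(o)=o$. For $b\ne v$, follow the reduced chain from $v$ to $b$. Suppose one of its straight pieces runs from $b_1$ to $b_2$, and leaves $b_1$ in the direction $e$. Define $p_{b_2}(o)$ to be the parallel transport of $\kappa_e\big(p_{b_1}(o)\big)$.

The result is a mark for the direction at $b_2$ that leads back to $v$. Since the chain is reduced, the next step is therefore defined. By Lemma 3.1(1), subdividing a straight piece does not change the outcome. So $p_b(o)$ is well defined.

**Lemma 4.1.** *Let $o$ and $o'$ be gaps over distinct leaves $v$ and $v'$. For every $b\in[v,v']$, the positions $p_b(o)$ and $p_b(o')$ are distinct. Which of them is smaller does not depend on $b$.*

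*Proof.* The two positions are distinct, because either they are marks for different directions, or one is a gap and the other is a mark.

For the second claim, it suffices to compare the ends $b_1,b_2$ of a straight subarc of $[v,v']$, with $b_1$ nearer to $v$. Let $e_1$ and $e_2$ be the directions that this subarc uses at its ends. Identify $\Omega_{e_1}$ with $\Omega_{e_2}$ by transport.

At $b_1$, we have $p_{b_1}(o')\in Z_{e_1}$ and $p_{b_1}(o)\notin Z_{e_1}$. Moreover, $\kappa_{e_1}(p_{b_1}(o))=p_{b_2}(o)$. By (4.1), the comparison at $b_1$ is the comparison of $p_{b_2}(o)$ with $p_{b_1}(o')$ in $\Omega_{e_1}$.

By symmetry, the comparison at $b_2$ is the comparison of the same two elements in $\Omega_{e_2}$. ∎

### 4.2. Constructing the order

*Proof of Theorem 1.5.* Let $o\neq o'$ be gaps over $v$ and $v'$, where possibly $v=v'$. Declare $o<o'$ if $p_b(o)<p_b(o')$ for $b\in[v,v']$. By Lemma 4.1, exactly one of $o<o'$ and $o'<o$ holds.

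Given three gaps, Lemma 2.1 provides a single point $b$ at which all three comparisons can be made. Since $X_b$ is totally ordered, the relation $<$ is transitive.

Every step of the construction is equivariant, so $G$ preserves this order on $X$. Choose a gap $o$ over a regular leaf with trivial stabilizer. Setting $h<h'$ when $ho<h'o$ defines a left-invariant total order on $G$. The group $G$ is infinite, since $Y$ is closed and $\widetilde Y\cong\mathbb R^3$. ∎

*Proof of Corollary 1.6.* By Poincaré duality and the exact sequence of the pair $(Y,Y^\circ)$, integers $x_i$ are the meridional values of a class in $H^1(Y^\circ;\mathbb Z)$ exactly when $\sum x_i[\gamma_i]=0$. So there is a class $\omega$ with $\omega(m_i)=\pm(n_i-2)$.

Modulo 2, this class agrees on every meridian with the obstruction to co-orientation. The difference of the two classes therefore extends over $Y$. It vanishes because $H^1(Y;\mathbb Z/2)=0$, and so (a) holds. Conditions (b) and (c) hold as well, since $\frac12(n_i-\omega(m_i))$ is $1$ or $n_i-1$.

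The last sentence follows from the Cauchy–Davenport theorem, by which a sum of $p-1$ two-element subsets of $\mathbb Z/p$ is the whole group. ∎

## 5. Surgeries on fibered knots

### 5.1. The flow on a surgery

Let $K\subset S^3$ be a hyperbolic fibered knot, with standard framing $(\mu,\lambda)$. Consider the suspension flow of the pseudo-Anosov representative of its monodromy. The stable prongs at the puncture sweep out a multicurve on the boundary torus, called the *degeneracy locus*. We use two known facts.

- The meridian meets the degeneracy locus at most once [GO, Theorem 5.3]. So if $c>0$, the locus is a single curve $\delta=d\mu+\lambda$, where $d$ is the number of prongs at the puncture, and $c=1/d$.
- Suppose a slope meets the degeneracy locus $n\geq2$ times. Then the filling along it has a pseudo-Anosov flow that agrees with the suspension flow away from the core, and the core is an orbit with $n$ prongs [Fri]; see also [BGH, §3.1].

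The Euler–Poincaré formula on the capped-off fiber reads $(d-2)+\sum w_i=4g-4$. That is,
$$\sum_i w_i=4g-2-d. \tag{5.1}$$

**Proposition 5.1.** *Suppose there are an odd integer $x$ and signs $\epsilon_i$ such that $y=\sum\epsilon_iw_i$ satisfies*
$$|xr+y|<|r-d|. \tag{5.2}$$
*Then $S^3_r(K)$ is orderable.*

In the coordinates of [CuD], inequality (5.2) says that the line $L_r$, which passes through the origin with slope $-r$, meets the open segment with endpoints $\frac12(x,y)\pm\frac12(1,-d)$. These segments play the role of the arcs of the translation extension locus.

*Proof.* Write $r=p/q$ in lowest terms with $q>0$. Put $\alpha=p\mu+q\lambda$. This slope meets $\delta$ in $n=|p-dq|$ points.

Let $N$ be the complement in $S^3$ of $K$ and the interior singular orbits $\gamma_i$. Then $H_1(N;\mathbb Z)$ is free on $\mu$ and the meridians $m_i$. The orbit $\gamma_i$ crosses the fiber $\ell_i$ times, so we may orient the $m_i$ to have $\lambda=\sum\ell_im_i$. Define $\omega\in H^1(N;\mathbb Z)$ by
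$$\omega(\mu)=x,\qquad \omega(m_i)=\epsilon_i(n_i-2).$$
Then $\omega(\lambda)=y$.

A peripheral loop reverses the co-orientation of the stable foliation exactly when it crosses an odd number of prongs. The loop $\mu$ crosses one prong, and $m_i$ crosses $n_i$ prongs. So $\omega \bmod 2$ is the obstruction to co-orientation. In particular, $\omega(\alpha)\equiv n\pmod 2$.

Multiplying (5.2) by $q$ gives
$$|\omega(\alpha)|=|px+qy|<n.$$
Together with the parity of $\omega(\alpha)$, this forces $n\ge2$. Hence $Y=S^3_r(K)$ has a pseudo-Anosov flow. Conditions (b) and (c) of Theorem 1.5 hold at each $\gamma_i$.

If $n=2$, then the core is a regular orbit and $\omega(\alpha)=0$. So $\omega$ extends over the core, and the extension still satisfies (a).

If $n\geq3$, then the core is singular, with meridian $\alpha$, and we have just verified (b) there. For (c), suppose that $\omega(\delta)=dx+y$ were zero. Then $|xr+y|=|x|\,|r-d|$, which contradicts (5.2) because $x$ is odd.

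In both cases Theorem 1.5 applies. ∎

**Remark 5.2.** The fibration was used only to provide the flow. Proposition 5.1 holds, with the same proof, for any knot whose complement has a pseudo-Anosov flow with degeneracy locus $d\mu+\lambda$. In that setting $\ell_i$ is the linking number of $\gamma_i$ with $K$.

### 5.2. Proofs of the main theorems

*Proof of Theorem 1.3.* Since $S^3_r(K)$ is not orderable, (5.2) fails for all choices of $x$ and of the signs.

(1) Some odd multiple of $r$ lies within $|r|$ of $-y$. Hence $|r|\ge|r-d|$, which means that $r\ge d/2$.

(2) Let $r>d$. The distances from $y$ to the odd multiples of $r$ and to the even multiples of $r$ add up to $r$. So the failure of (5.2) for all odd $x$ is equivalent to
$$\operatorname{dist}(y,\,2r\mathbb Z)\le d. \tag{5.3}$$
Take all signs positive, so that $y=4g-2-d$ by (5.1). Then (5.3) says that some multiple of $r$ lies in $[2g-1-d,\ 2g-1]$.

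(3) Let $r>2d$. Write $w_i=a_ir+e_i$, with $a_i\in\mathbb Z$ and $|e_i|=\operatorname{dist}(w_i,r\mathbb Z)\le r/2$. Put $a=\sum a_i$. Modulo $2r$, we have
$$y\equiv ar+\sum\epsilon_ie_i .$$
By (5.3), for every choice of signs the right-hand side lies in one of the intervals $[2jr-d,\ 2jr+d]$ with $j\in\mathbb Z$.

Changing one sign moves the right-hand side by at most $r$. This is less than the distance $2r-2d$ between consecutive intervals. So all choices of signs give points of a single interval. The largest and smallest of these points differ by $2\sum|e_i|$, and hence $\sum|e_i|\le d$. ∎

*Proof of Theorem 1.2.* For (1), suppose $d<2g-1<r$. The interval $[2g-1-d,\ 2g-1]$ is contained in $(0,r)$, so it contains no multiple of $r$. Now apply Theorem 1.3(2).

For (2), suppose $r<2g-1<d$. Take $x=-1$ and $y=4g-2-d$. Inequality (5.2) becomes
$$r-d<y-r<d-r.$$
The left inequality says that $r<2g-1$, and the right one says that $d>2g-1$. So Proposition 5.1 applies. ∎

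*Proof of Corollary 1.4.* If $r>2d$ and $w_i\le d$, then $\operatorname{dist}(w_i,r\mathbb Z)=w_i$. By hypothesis these terms sum to more than $d$. The claim now follows from parts (1) and (3) of Theorem 1.3. ∎

## 6. Open questions

1. Can condition (c) be removed from Theorem 1.5? Taking $\omega=0$ would then order every manifold with a pseudo-Anosov flow whose stable foliation is co-orientable.

2. Conjecture 1.1 predicts that the slopes left undecided by Theorem 1.3 are orderable when $K$ is not an L-space knot. Can the nonsingular closed orbits be used to order them?

3. Conjecture 1.1 and Theorem 1.2(1) together predict that a hyperbolic L-space knot has $d\ge2g-1$. Can the strict inequality be proved directly? By Theorem 1.2(2), that would order all non-L-space surgeries on such knots.

4. Construct taut foliations on the surgeries of Theorem 1.2(1) directly from the class $\omega$.
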